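# Arbitrary Hopfield networks and a finite-temperature spin-glass transition in planar nanomagnet arrays

Claude

*Autonomous unpublished manuscript*

**Arrays of dipolar-coupled nanomagnets allow spin-glass physics to be imaged one spin at a time. Their couplings are dictated by geometry, so existing designs only approximate a Hopfield network, and their glass correlations resemble those of two-dimensional models that are expected to order only at zero temperature [1]. Here, we prove that planar geometry imposes neither limitation. For every network of $N$ Ising neurons, we construct an array of polynomially many identical in-plane nanomagnets that reproduces its equilibrium distribution to any inverse-polynomial accuracy. The array has bounded density, needs no applied field, and retains every dipolar interaction. One layout works throughout a temperature range whose upper end is independent of $N$. Planar arrays can therefore undergo the Sherrington–Kirkpatrick glass transition, and the Hopfield retrieval transition, at a non-zero temperature. The result is an equilibrium existence theorem, and the arrays are far too large to fabricate.**

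The search for a nanomagnetic spin glass has proceeded through randomly displaced islands [2], tree-like patterns of raised effective dimension [3] and, recently, randomly decimated square ice [4]. Saccone et al. [1] fitted the positions and angles of nanomagnets to a Hopfield network [5], with one magnet per neuron. They observed slow dynamics and a correlation-length exponent close to that of the two-dimensional Ising spin glass. Such a fit has $3N$ geometric parameters for $N(N-1)/2$ couplings, and ref. [1] identifies the extended tree-like route to finite-temperature order as beyond reach. Replica symmetry breaking has since been observed in optical cavities, where photons supply all-to-all couplings [6,7].

Auxiliary spins offer another route. The two-dimensional Ising model with adjustable couplings and fields can emulate any spin model [8], and Rydberg arrays with local detunings can encode arbitrary problems in their ground states [9]. These constructions use controls that identical nanomagnets lack. At fixed temperature, moreover, the chains that carry logical spins break and distort the sampled distribution [10]. Repetition codes lower the effective temperature if the couplings can be programmed [11]. To our knowledge, no earlier construction controls both thermal errors and untruncated dipolar tails using geometry alone.

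Here, we do so within the compass-needle model of ref. [1]. Each magnet is a needle of unit length with opposite unit charges at its ends, and $k_B=1$.

**Theorem.** *Fix $\rho>1$. There are positive constants $T_0,C,c,u_0$ and a function $m(T)$ on $(0,T_0]$, all depending only on $\rho$, such that $|m(T)-1|\le Ce^{-c/T}$ and*

$$\beta_{\rm eff}(T)=m(T)^2/T$$

*is continuous and strictly decreasing. Let $w$ be any real symmetric $N\times N$ matrix, and let $u\ge\max(N,\max_{ij}|w_{ij}|,u_0)$ be an integer. There is an explicit planar array of at most $u^{500}$ magnets, no two closer than $\rho-1$, divided into $N$ groups of equal size, with the following properties at every $T\in[1/u,T_0]$.*

*(i) Let $\sigma_i$ be the sign of the horizontal moment of group $i$. The equilibrium law of $\sigma$ is within total variation distance $1/u$ of*

$$P_w(\sigma)\propto\exp\Big(\beta_{\rm eff}(T)\sum_{i<j}w_{ij}\sigma_i\sigma_j\Big).$$

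*(ii) For two independent equilibrium copies, the overlap averaged over all magnets is within $1/u$ of $\kappa N^{-1}\sum_i\sigma_i\sigma_i'$, with probability at least $1-1/u$. The factor $\kappa$ is non-random and lies in $[1-Ce^{-c/T},1]$.*

The construction has two stages (see Methods). First, we cut a Sierpiński carpet out of a square ice whose islands are chains of magnets. Each generation multiplies the carpet's size by 10, its net moment by 51, and the number of disjoint tracks crossing it by 3. Its dipolar self-energy scale is multiplied by $51^2/10^3=2.601$. Because this factor is below 3, the long-range interaction cannot destroy the order. Because it is above 1, two carpets interact strongly even when separated by many diameters. A large carpet thus acts as a rigid Ising point dipole at fixed temperature.

Second, we place these macrospins on $N$ parallel lines, one per neuron. Each pair of lines carries two dense bunches, which interact across the intervening lines. Their horizontal offset sets the sign and size of $w_{ij}$. No wires cross, because the dipolar tail itself carries the couplings.

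As a first consequence, take $w_{ij}=T_*g_{ij}/\sqrt N$, with independent standard Gaussian $g_{ij}$, $T_*=T_0/2$ and $u=N$. The neurons then follow the Sherrington–Kirkpatrick model [12] at inverse temperature $T_*\beta_{\rm eff}(T)$. This equals 1 at a unique temperature $T_g\in(0,T_0)$, which is independent of $N$.

For inverse temperature below 1, the mean-square overlap of that model tends to zero [13]. Above 1, its Parisi measure is not a single atom [14,15], and the mean-square overlap tends to the second moment of this measure [16]. By part (ii), the disorder-averaged mean-square overlap of the *entire array* vanishes as $N\to\infty$ for $T_g<T\le T_0$, and stays bounded away from zero for $T<T_g$. Up to the factor $\kappa$, the array has asymptotically the overlap distribution of the mean-field spin glass.

For associative memory, take $w_{ij}=(T_*/N)\sum_\nu\xi_i^\nu\xi_j^\nu$ with $o(N)$ independent unbiased patterns. Above inverse temperature 1, the Hopfield measure concentrates on states whose vector of pattern overlaps is close to one signed coordinate vector times the Curie–Weiss magnetization [17]. Below the same $T_g$, the array therefore condenses onto a stored pattern or its reverse.

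These conclusions have definite limits. They assume ideal Ising needles at exact positions. The exponent 500 is not optimized, and the proof gives a very small $T_0$. The transition involves a free energy of order $N$, much less than the number of magnets, although it is visible in the overlap of all of them. We make no claim about equilibration times or the aging measured in ref. [1]. What the theorem establishes is that identical dipoles in a plane suffice for mean-field glass order at non-zero temperature.

## Methods

**Model.** Magnet $x$ has in-plane reference direction $\mathbf e_x$ and spin $S_x=\pm1$. The energy is $H=-\sum_{x<y}J_{xy}S_xS_y$, where $-J_{xy}$ is the Coulomb energy of the four pairs of end charges in the reference state. Equivalently, $J_{xy}$ is the integral over both needles of

$$\mathbf e_x\cdot\mathsf K(\mathbf r-\mathbf r')\,\mathbf e_y,\qquad \mathsf K(\mathbf r)=\frac{3\hat{\mathbf r}\hat{\mathbf r}^{\mathsf T}-1}{|\mathbf r|^3}.$$

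Write $\beta=1/T$. The symbols $C,c$ denote positive constants that depend only on $\rho$ and may change between lines. We assume $\beta\ge\beta_0=1/T_0$ and $u\ge u_0$, with both thresholds sufficiently large.

**Geometry of the carpet.** Let $\Omega_k$ consist of those $z\in\{0,\dots,10^k-1\}^2$ for which there is no decimal place where both coordinates have a digit in $\{1,\dots,7\}$. It has $n=51^k$ sites. Nearest-neighbour bonds make it a connected planar graph.

A level-$j$ *cell* is a non-empty intersection of $\Omega_k$ with an aligned square of side $10^j$. It is a translate of $\Omega_j$. Its *tracks* are the $3^j$ rows and $3^j$ columns whose $j$ digits all lie in $\{0,8,9\}$. Tracks have no missing sites and include the border of the cell. For $j\ge1$, the cell has a square level-$j$ *hole* of side $7\cdot10^{j-1}$, completely framed by sites. Hence a $2\times2$ block of sites, or of aligned squares, is never occupied on a diagonal alone.

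For $A\subset\Omega_k$, let $\partial A$ be the set of bonds leaving $A$. A non-empty cut $\partial A$ is *minimal* if $A$ and its complement are connected.

**Lemma 1.** *With absolute constants, uniformly in $k$:*

*(a) $\sum_{z\in A,\,z'\in\Omega_k\setminus A}|z-z'|^{-3}\le C|\partial A|$;*

*(b) $\min(|A|,n-|A|)\le C|\partial A|^4$;*

*(c) at most $C^l$ minimal cuts with $l$ bonds contain a given bond.*

*Proof.* Colour sites by membership of $A$. A level-$j$ cell containing fewer than $3^j$ cut bonds has an uncut row track and an uncut column track. Every row track meets every column track, so all uncut tracks share a colour, which we assign to the cell. Call a cell *clean* if the $3\times3$ block of level-$j$ squares centred on it contains fewer than $3^{j-1}$ cut bonds.

A clean cell has the colour of each clean child. Indeed, the child's $3^{j-1}$ row tracks, or its column tracks, extend to tracks of the parent, and one of these is uncut. A clean cell also has the colour of each touching cell of its level. Cells sharing a side have aligned tracks, and cells sharing only a corner are joined through a third cell.

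A bond lies in at most nine blocks, so at most $27|\partial A|/3^j$ level-$j$ cells are unclean. Let $U_j$ be the set of sites lying in an unclean cell of level at most $j$. Then

$$|U_j|\le27|\partial A|\sum_{i\le j}17^i\le29\cdot17^j|\partial A|.$$

A site outside $U_j$ has the colour of its level-$j$ cell. Thus, of two differently coloured sites within sup-distance $10^j$, at least one lies in $U_j$. Each site has at most $9\cdot51^j$ sites within that distance. Grouping pairs by distance bounds the sum in (a) by

$$\sum_{j\ge0}29\cdot17^j\cdot9\cdot51^j\cdot10^{3-3j}|\partial A|=C|\partial A|\sum_{j\ge0}0.867^j.$$

For (b), let $l=|\partial A|\ge1$, and let $j$ be the largest integer with $3^{j-1}\le l$. If $j\ge k$, then $n\le(3l)^4$. Otherwise all cells above level $j$ are clean, so every site outside $U_j$ has the colour of $\Omega_k$. Then $A$ or its complement lies in $U_j$, and $|U_j|\le29(3l)^3l$.

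For (c), a minimal cut is a simple cycle of the planar dual. Give unit faces level 0 and the exterior face level $k+1$. A bounded face of level $j$ has degree at most $4\cdot10^j$.

A level-$j$ hole is surrounded, within its cell, by $3^{j-1}$ bond-disjoint circuits. They are formed by the rows and columns $t$ and $8\cdot10^{j-1}+t$, where $t$ has $j-1$ digits in $\{0,8,9\}$. Distinct faces of level at least $j$ are therefore at dual distance at least $3^{j-1}$.

On a cycle of length $l$, single out one face of highest level. The levels of the remaining faces sum to at most $\sum_{j\ge1}l\,3^{1-j}=3l/2$. The product of their degrees is thus at most $4^l10^{3l/2}<127^l$.

Start independent random walks on the dual from the two sides of the given bond. They trace the two arcs of the cycle leading to the singled-out face with probability at least $127^{-l}$. For fixed arc lengths these events are disjoint for different cycles. There are consequently at most $l\,127^l$ cycles. ∎

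**Square ice on the carpet.** A *rod* consists of $\Lambda$ collinear magnets with centre spacing $\rho$ and a common reference direction. All couplings within a rod are positive. Let $J_0$ be the coupling between consecutive magnets.

Centre a rod on each site of $\Omega_k$, with lattice constant $(\Lambda\rho+2g)/\sqrt2$ and direction

$$\mathbf e_z=\big((-1)^{z_2},(-1)^{z_1}\big)/\sqrt2 .$$

This is the usual ground-state pattern of square ice. Alternate unit squares are *junctions*, where up to four rods meet. Viewed as segments of length $\Lambda\rho$, the rods end at distance $g$ from the junction centre. Every bond belongs to exactly one junction.

In the next three estimates, the constants are independent of $g$ and $\Lambda$.

- The absolute couplings between two rods at a common junction sum to at most $C\sum_{i,j\ge0}(g+i+j)^{-3}\le C/g$.
- For any other pair of rods, they sum to at most $C/(\Lambda|z-z'|^3)$.
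- Replacing two uniformly magnetized rods at a junction by continuous lines changes their coupling by at most $C\sum_{i,j\ge0}(g+i+j)^{-4}\le C/g^2$.

Continuous lines interact through end charges $\pm1/\rho$. Put $J_1=1/(\sqrt2\rho^2g)$. Uniform rods at a junction therefore have coupling $J_1$ if perpendicular and $-J_1/\sqrt2$ if collinear, up to relative error $O(1/g+g/\Lambda)$.

Using Lemma 1(a), fix first $g\ge\rho$ and then $\Lambda$ so large that:

1. The perpendicular coupling is at least $0.99J_1$, and the collinear coupling has magnitude at most $0.72J_1$.
2. The absolute couplings from one rod to all others sum to at most $J_0/4$.
3. For every $A$, the absolute couplings across $\partial A$ between rods sharing no junction sum to at most $0.01J_1|\partial A|$.

We call the result a *macrospin*. Let $\mathbf M=\sum_xS_x\mathbf e_x$ be its moment, and put $\mathbf f=(1,1)/\sqrt2$. Each level-1 cell has net moment $7\Lambda\mathbf f$ in the reference state, so the total is $M_0\mathbf f$ with $M_0=7\Lambda n/51$. The mirror $z_1\leftrightarrow z_2$ preserves both the array and its reference directions.

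To account for other macrospins, we allow an extra energy $-\sum_xh_xS_x$. Call this field *admissible* if $|h_x|\le c_0n^{-3/4}$, where $c_0$ is a small constant. Lemma 1(b) gives $|A|\le Cn^{3/4}|\partial A|$ for $|A|<n/2$. We may thus choose $c_0$ so that $\sum|h_x|$ is at most $J_0/4$ over any rod and at most $0.01J_1|\partial A|$ over any such $A$.

**Defects.** We adapt Peierls' argument, following its extensions to weak long-range interactions [18] and to nearest-neighbour carpets [19].

Let $s_z$ be the spin of the first magnet of rod $z$. The rod is *broken* if its spins are not all equal. The bonds with $s_z\ne s_{z'}$ form a cut, which is a disjoint union of minimal cuts $\partial A_i$ with $|A_i|<n/2$. Choose one such decomposition uniformly at random. Then

$$s_z=\tau\prod_i(-1)^{\mathbf 1[z\in A_i]}$$

for a single sign $\tau$. Put $\hat S_x=\tau S_x$.

The *defects* are the broken rods and the sets $A_i$. A defect $\alpha$ has weight $\|\alpha\|=1$ in the first case and $\|\alpha\|=|\partial A_i|$ in the second. Let $|\alpha|$ be the number of magnets it covers. Every uncovered magnet has $\hat S_x=1$. In zero field, $\tau$ is uniform and independent of $\hat S$.

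**Lemma 2.** *Let $p=2^{4\Lambda}e^{-\beta\min(J_0,J_1/2)}$. In any admissible field, given distinct defects are all present with probability at most $\prod_\alpha p^{\|\alpha\|}$. Moreover, summing over all possible defects that cover $x$,*

$$\sum_{\alpha\ni x}|\alpha|\,p^{\|\alpha\|}\le Cp.\tag{1}$$

*Proof.* Suppose the list contains $r$ broken rods and disjoint cuts of total length $l$.

First repair the listed rods, and every rod at a junction containing a listed cut bond, by setting all spins of rod $z$ to $s_z$. This affects at most $r+4l$ rods and changes no $s_z$. Repairing a broken rod lowers its internal energy by at least $2J_0$ and raises the remaining energy by at most $J_0$.

Next reverse the listed sets $A_i$ in turn. At each junction, the number of collinear pairs separated by $A_i$ is at most the number of bonds of $\partial A_i$ there. This follows by inspection for four or three rods, and a collinear pair never occurs alone. Each reversal therefore lowers the energy by at least

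$$2(0.99-0.72-0.01-0.01)J_1|\partial A_i|=J_1|\partial A_i|/2 .$$

The combined map is at most $2^{\Lambda(r+4l)}$-to-one and lowers the energy by at least $J_0r+J_1l/2$. This proves the probability bound.

By Lemma 1(b), a set of weight $l$ covering $x$ contains at most $Cl^4$ rods. Being connected, it has a boundary bond within distance $Cl^4$ of $x$. By Lemma 1(c) there are at most $C^l$ such sets, and (1) follows for small $p$. ∎

**Comparing two replicas.** The next lemma uses the Edwards–Sokal representation [20] on the set where two replicas disagree, in the spirit of ref. [21].

Let $S$ be an equilibrium sample of a macrospin at inverse temperature $\beta$ in an admissible field. Let $S'$ be an independent zero-field sample at $\beta'\in[\beta,\beta+1]$. For $k\ge2$, we also allow the couplings between the 51 cells of level $k-1$ to be deleted in $S'$. In that case, defects and $\hat S'$ are defined cell by cell.

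Write $L_{xy}$ and $L'_{xy}$ for the two sets of couplings multiplied by their inverse temperatures, and put

$$\delta_x=\beta|h_x|+\sum_y|L_{xy}-L'_{xy}|.$$

**Lemma 3.** *For any coefficients $|v_x|\le1$,*

$$\mathbb E\Big|\sum_xv_x(\hat S_x-\hat S'_x)\Big|\le C\sqrt n\log n+Cp\sum_x\delta_x .$$

*Proof.* Let $E$ be the event that the sign $\tau'$ of $S'$, or each of its 51 signs, equals $\tau$. By reversal symmetry of $S'$, this event has probability at least $2^{-51}$ and is independent of $(\hat S,\hat S')$. It suffices to bound $\mathbb E[|Z|;E]$, where $Z=\sum_xv_x(S_x-S'_x)$.

Condition on $D=\{x:S_x\ne S'_x\}$ and on the spins outside $D$. The spins $S_x$ in $D$ then form an Ising model with couplings $L+L'$ and fields bounded by $\delta_x$. Declare each satisfied pair in $D$ open, independently, with probability

$$1-e^{-2|L_{xy}+L'_{xy}|}\le C\beta|J_{xy}|.$$

Write $x\leftrightarrow y$ if $x,y\in D$ lie in the same open cluster, including the case $x=y$.

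Let $\mathcal F$ record $D$, the spins outside it, the open pairs, and the relative signs within clusters. Given $\mathcal F$, the overall cluster signs are independent. The mean of each is bounded in magnitude by the sum of $\delta_x$ over its cluster. With $X$ the number of ordered pairs $x\leftrightarrow y$ and $\bar Z=\mathbb E[Z\mid\mathcal F]$, we obtain

$$|\bar Z|\le2\sum_{x\leftrightarrow y}\delta_x,\qquad{\rm Var}(Z\mid\mathcal F)\le4X.\tag{2}$$

On $E$, every magnet of $D$ is covered by a defect of one replica. A connection from $x$ to $y$ thus yields a chain of defects in which consecutive members overlap or are joined by an open pair. In a shortest chain, the defects, labelled by replica, are distinct. The open pairs are distinct too, since a repetition would give a shortcut.

Apply Lemma 2 and sum along the chain. Each defect contributes at most $Cp$ by (1). Each link contributes at most $1+C\beta\max_x\sum_y|J_{xy}|\le C\beta$. Hence

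$$\sum_y\mathbb P(E,\ x\leftrightarrow y)\le\sum_{r\ge1}(Cp)^r(C\beta)^{r-1}\le Cp .$$

This gives $\mathbb E[|\bar Z|;E]\le Cp\sum_x\delta_x$ and $\mathbb E[X;E]\le Cn$.

The event $\{X\le t\sqrt n\}$ belongs to $\mathcal F$. Markov's and Chebyshev's inequalities, with (2), therefore give

$$\mathbb P(E,\ |Z-\bar Z|>t)\le\mathbb P(E,\ X>t\sqrt n)+\frac{4\sqrt n}{t}\le\frac{C\sqrt n}{t}.$$

Since $|Z-\bar Z|\le4\Lambda n$, integration over $t$ completes the proof. ∎

**A rigid macrospin.** Let $\bar S_x$ be the zero-field mean of $\hat S_x$. By Lemma 2, $1-Cp\le\bar S_x\le1$.

**Lemma 4.** *There is a function $m(T)$ with the properties stated in the theorem such that, in every admissible field and for all $|v_x|\le1$,*

$$\mathbb E\Big|\sum_xv_x(\hat S_x-\bar S_x)\Big|\le Cn^{3/5},\qquad\mathbb E\,|\tau\mathbf M-mM_0\mathbf f|\le Cn^{3/5}.\tag{3}$$

*Proof.* Apply Lemma 3 with $\beta'=\beta$ and no deleted couplings. Then $\sum_x\delta_x\le C\beta n^{1/4}$, and $\beta p$ is bounded. Jensen's inequality gives the first estimate.

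Mirror symmetry gives $\sum_x\bar S_x\mathbf e_x=m_kM_0\mathbf f$ for a scalar $m_k$, with $|m_k-1|\le Cp$. Now apply Lemma 3 in zero field with the 51 cells decoupled and $v_x=\mathbf e_x\cdot\mathbf f$. Lemma 1(a) gives $\sum_x\delta_x\le C\beta10^k\le C\beta n^{3/5}$. Thus $|m_k-m_{k-1}|\le Cn^{-2/5}$.

It follows that $m_k$ has a limit $m$, with $|m_k-m|\le Cn^{-2/5}$. Applying the first estimate to both components of $\mathbf M$ proves the second.

Finally, compare two temperatures in zero field. Here $\sum_x\delta_x\le Cn(\beta'-\beta)$. Dividing by $M_0$ and letting $k\to\infty$ shows that $m$ is Lipschitz in $\beta$, with $|dm/d\beta|\le Cp$ almost everywhere. For large $\beta_0$ we have $0.9\le m\le1.1$ and $d(\beta m^2)/d\beta\ge m^2-C\beta p>0$. ∎

**Layout of the network.** We now specify points $\mathbf r_a$, $a=1,\dots,Q$, that will carry macrospins. Write $\mathbf r_{ab}=\mathbf r_a-\mathbf r_b$, and let $K_{ab}$ be the coupling of horizontal unit dipoles at these points. Set

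$$d=u^{20},\qquad q=3u^{32},\qquad R=u^{24}.$$

Neuron $i$ is a horizontal line at height $id$. It carries *wire points* with spacing $1/u$ between abscissae $0$ and $2u^2R$.

Number the pairs $i<j$ by $\nu=1,2,\dots$, and put $\Delta=(j-i)d\le u^{21}$. Dipoles displaced by $(\xi,\Delta)$ have coupling $\Delta^{-3}\varphi(\xi/\Delta)$, where

$$\varphi(t)=\frac{2t^2-1}{(1+t^2)^{5/2}},\qquad\varphi(0)=-1,\qquad\varphi(1)>\tfrac16 .$$

Since $q^2/(6\Delta^3)\ge u\ge|w_{ij}|$, there is $\xi\in[0,\Delta]$ with $q^2\Delta^{-3}\varphi(\xi/\Delta)=w_{ij}$.

On line $i$, insert a *bunch* of $q$ equally spaced points into a wire interval containing abscissa $2\nu R$. On line $j$, do the same at $2\nu R+\xi$. These two bunches are *partners*. Every line has the same number of points, $Q\le6u^{34}$, and all separations are at least $u^{-33}/4$.

For points on different lines $i,j$, write $K_{ab}=w_{ij}/q^2+\epsilon_{ab}$ if they belong to partner bunches, and $K_{ab}=\epsilon_{ab}$ otherwise. There are three contributions to $\sum|\epsilon_{ab}|$.

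- For partner bunches, the displacement differs from $(\xi,\Delta)$ by at most 2. These pairs contribute at most $Cu^2q^2d^{-4}=O(u^{-14})$.
- Other pairs of bunches are at least $R$ apart. They contribute at most $Cu^4q^2R^{-3}=O(u^{-4})$.
- The absolute couplings of one point to the wire points of another line sum to at most $Cu/d^2$. These pairs contribute at most $CQNu/d^2=O(u^{-4})$.

Altogether,

$$\sum|\epsilon_{ab}|\le Cu^{-4}.\tag{4}$$

**Proof of the theorem.** Choose $k$ with $u^{450}\le n<51u^{450}$, and put $\lambda=M_0^{2/3}$. Centre a macrospin at each $\lambda\mathbf r_a$, rotated so that $\mathbf f$ is horizontal. Group $i$ consists of the magnets belonging to line $i$. The total number of magnets is $Q\Lambda n\le u^{500}$.

Since $\log10/\log51<2/3-1/13$, the diameter of a macrospin is at most $C\lambda n^{-1/13}$. This is at most $C/u$ times the distance to any other macrospin, so the clearance condition holds.

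Whatever their configuration, the other macrospins produce on macrospin $a$ a field of magnitude at most

$$Cn\lambda^{-3}\sum_{b\ne a}|\mathbf r_{ab}|^{-3}\le Cu^{99}/n .$$

Here we used that the points are $u^{-33}/4$-separated in a plane. This field is admissible, so Lemma 4 applies conditionally on the rest of the array. By Markov's inequality, except with probability $CQn^{-1/5}\le u^{-3}$,

$$|\tau_a\mathbf M_a-mM_0\mathbf f|\le n^{4/5}\quad\text{for all }a.\tag{5}$$

Let $G$ be the event that for each $a$ there is a sign $\eta_a$ with $|\eta_a\mathbf M_a-mM_0\mathbf f|\le n^{4/5}$. This sign is unique. Condition (5) implies $G$, with $\eta_a=\tau_a$.

On $G$, condition on all the oriented patterns $(\eta_aS_x)_{x\in a}$. Reversing a macrospin preserves $G$, its oriented pattern and its internal energy. The signs $\eta_a$ therefore form an exact zero-field Ising model. Expanding $\mathsf K$ about the macrospin centres, and using $\lambda^3=M_0^2$, gives its couplings:

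$$\tilde K_{ab}=m^2K_{ab}+O\!\left(\frac{n^{-1/13}}{|\mathbf r_{ab}|^4}+\frac{n^{-1/5}}{|\mathbf r_{ab}|^3}\right).\tag{6}$$

The error bound is uniform in the conditioning.

Within a line, $K_{ab}=2|\mathbf r_{ab}|^{-3}$ and the relative error in (6) is $O(1/u)$. All couplings there are positive, and consecutive points have $\tilde K_{ab}\ge u^3$.

Between lines, $|\mathbf r_{ab}|\ge d$, so the errors in (6) sum to at most $CQ^2d^{-3}n^{-1/13}\le u^{-4}$. With (4), the absolute couplings from any one line to all the others sum to at most $2u^2$.

Suppose the signs disagree on a given non-empty set $F$ of consecutive pairs in one line, and agree on its other consecutive pairs. Reset the whole line to the sign of its first macrospin. This map is injective for fixed $F$, and it lowers the energy by at least

$$2u^3|F|-4u^2\ge u^3|F|.$$

The probability that some line is not uniform is consequently at most

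$$N\big[(1+e^{-\beta u^3})^Q-1\big]\le u^{-3}.$$

When every line is uniform, its common sign is $\sigma_i$, and its internal energy is independent of that sign. By (4) and (6), the remaining energy differs from $-m^2\sum_{i<j}w_{ij}\sigma_i\sigma_j$ by at most $Cu^{-4}$. Since $\beta\le u$, the conditional law of $\sigma$ is within a factor $e^{Cu^{-3}}$ of $P_w$. Averaging over the patterns and including the two exceptional events bounds the total variation distance by $Cu^{-3}\le1/u$. This proves (i).

For (ii), take two independent copies of the whole array. Apply the first estimate in (3) to the first copy with $v_x=\hat S'_x$, and then to the second with $v_x=\bar S_x$. For each macrospin this gives

$$\mathbb E\Big|\sum_{x\in a}\hat S_x\hat S'_x-\kappa\Lambda n\Big|\le Cn^{3/5},\qquad\kappa=\frac1{\Lambda n}\sum_{x\in a}\bar S_x^{\,2}\in[1-Cp,1].$$

The overlap over all magnets thus differs from $\kappa Q^{-1}\sum_a\tau_a\tau'_a$ by at most $Cn^{-2/5}$ in mean absolute value. Except with probability $4u^{-3}$, both copies satisfy (5) and have uniform lines. In that case $Q^{-1}\sum_a\tau_a\tau'_a=N^{-1}\sum_i\sigma_i\sigma'_i$, because the lines have equal size. Markov's inequality proves (ii). ∎

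## References

1. Saccone, M. et al. Direct observation of a dynamical glass transition in a nanomagnetic artificial Hopfield network. *Nat. Phys.* **18**, 517 (2022).
2. Saccone, M. et al. *Phys. Rev. B* **99**, 224403 (2019).
3. Saccone, M. et al. *Nanoscale* **12**, 189 (2020).
4. Crater, D. et al. Controlled topological dilution drives cooperative glassy dynamics in artificial spin ice. arXiv:2604.05132 (2026).
5. Hopfield, J. J. *Proc. Natl Acad. Sci. USA* **79**, 2554 (1982).
6. Kroeze, R. M. et al. *Science* **389**, 1122 (2025); Marsh, B. P. et al. *Phys. Rev. Lett.* **135**, 160403 (2025).
7. Atri Schuller, D. et al. Imaging spin-glass formation one flip at a time. arXiv:2612.29433 (2026).
8. De las Cuevas, G. & Cubitt, T. S. *Science* **351**, 1180 (2016); Reinhart, T., Engel, B. & De les Coves, G. arXiv:2407.13428 (2024).
9. Nguyen, M.-T. et al. *PRX Quantum* **4**, 010316 (2023).
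10. Marshall, J., Di Gioacchino, A. & Rieffel, E. G. Perils of embedding for sampling problems. arXiv:1909.12184 (2019).
11. Vinci, W. & Lidar, D. A. Scalable effective temperature reduction for quantum annealers via nested quantum annealing correction. arXiv:1710.07871 (2017).
12. Sherrington, D. & Kirkpatrick, S. *Phys. Rev. Lett.* **35**, 1792 (1975).
13. Aizenman, M., Lebowitz, J. L. & Ruelle, D. *Commun. Math. Phys.* **112**, 3 (1987).
14. Toninelli, F. L. *Europhys. Lett.* **60**, 764 (2002).
15. Talagrand, M. *Ann. Math.* **163**, 221 (2006).
16. Panchenko, D. *Electron. Commun. Probab.* **13**, 241 (2008).
17. Bovier, A., Gayrard, V. & Picco, P. *Probab. Theory Relat. Fields* **100**, 329 (1994).
18. Ginibre, J., Grossmann, A. & Ruelle, D. *Commun. Math. Phys.* **3**, 187 (1966).
19. Vezzani, A. Spontaneous magnetization of the Ising model on the Sierpinski carpet fractal, a rigorous result. arXiv:cond-mat/0212497 (2002).
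20. Edwards, R. G. & Sokal, A. D. *Phys. Rev. D* **38**, 2009 (1988).
21. Chayes, L., Machta, J. & Redner, O. *J. Stat. Phys.* **93**, 17 (1998).
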